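\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\title{A short proof that minimum degree $k$ and $k$-connectedness arrive together}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-regular graph on $n$ vertices, where $d\to\infty$ and $d\le n^{1-a}$ for a constant $a>0$. Diskin and Geisler proved that if $G$ has constant edge-expansion, and its sets of order $O(d\log n)$ expand almost optimally, then the random graph process on $G$ typically becomes $k$-connected at the very step at which its minimum degree reaches $k$. We give a short, self-contained proof, which uses only Chebyshev's inequality, binomial tail estimates and the union bound. The main point is that, just before the hitting time, deleting $k-1$ vertices leaves only $O(k\log n)$ isolated vertices, and these can be deleted as well. A variant of the last step shows that the local assumption is needed only for sets of order $O(d)$, which answers a question of Diskin and Geisler.
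\end{abstract}

\section{Introduction and main results}

Reveal the edges of a graph $G=(V,E)$ one at a time, in a uniformly random order, and let $G(i)$ be the spanning subgraph formed by the first $i$ of them. This is the \textit{random graph process} on $G$. Write $\tau_k$ for the first $i$ at which $G(i)$ has minimum degree at least $k$, and $\tau_{kc}$ for the first $i$ at which $G(i)$ is $k$-connected. These \textit{hitting times} always satisfy $\tau_k\le\tau_{kc}$, and we are interested in when they are equal with high probability (\textbf{whp}).

Equality was established for the complete graph by Bollob\'as and Thomason~\cite{BT}, and for the hypercube by Bollob\'as~\cite{B} and by Bollob\'as, Kohayakawa and {\L}uczak~\cite{BKL}. For $k=1$, Diskin and Krivelevich~\cite{DK} found a short proof for the hypercube (see also \cite[Section 12.1]{Kr}), and Diskin and Geisler~\cite{DGprod} treated products of regular graphs of bounded order. Recently, Hartarsky, Severo and Teixeira~\cite{HST} used random contractions to derive connection probabilities from isoperimetry, which locates the connectivity threshold of many regular graphs to first order.

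Our subject is the following general theorem of Diskin and Geisler~\cite{DG}, with which they settled a conjecture of Joos~\cite{J}. All asymptotic statements refer to $n\to\infty$.

\begin{theorem}\label{th:main}
Fix $a,c>0$, $\epsilon\in(0,1)$ and $k\in\mathbb N$, and let $C\ge 9k/c$. Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, with $d=\omega(1)$ and $d\le n^{1-a}$, such that
\begin{enumerate}[(P\arabic*)]
\item\label{p:global} $e(U,U^C)\ge c|U|$ whenever $U\subseteq V$ and $|U|\le n/2$; and
\item\label{p:local} $e(U,U^C)\ge(1-\epsilon)d|U|$ whenever $U\subseteq V$ and $|U|\le Cd\log n$.
\end{enumerate}
Then \textbf{whp} the random graph process on $G$ satisfies $\tau_k=\tau_{kc}$.
\end{theorem}

In \cite{DG} the theorem is stated for small $\epsilon$ and an unspecified $C=C(c,k)$, and the proof there is the only one we know of. It first shows, by counting trees and treating three ranges of sizes, that the components left after deleting a small set $K$ are either single vertices or large. It then merges the large components by sprinkling, in the manner of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. The difficult part is that a cut may run through the isolated vertices. To deal with this, these vertices are assigned to the two sides of the cut, and a lemma on matchings in random edge sets is applied twice, with a case distinction, to build paths of length up to three.

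We keep the two rounds of exposure, but this difficult part disappears: we delete the isolated vertices together with $K$, and then single edges merge the large components. The idea of ignoring the edges at isolated vertices is due to Diskin and Krivelevich~\cite{DK}, in the case of the hypercube and $k=1$. There the large components have polynomial order, so polynomially many vertices can be ignored. Under \ref{p:local} one can afford only $O(\log n)$ vertices, including those that become isolated when $K$ is deleted. Our observation is that this is enough, for all $K$ at once. We also replace the counting of trees by a standard exploration argument (see \cite{Ka,KS}), so that the whole gap in the component sizes comes from one binomial estimate.

Diskin and Geisler asked whether the factor $\log n$ in \ref{p:local} can be removed \cite[Section 5]{DG}. Changing only the sprinkling step, we show that it can.

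\begin{theorem}\label{th:nolog}
Theorem~\ref{th:main} remains true if the inequality in \ref{p:local} is assumed only for $|U|\le Cd$, where now $C\ge 25k/(ac)$.
\end{theorem}

This is best possible up to the value of $C$. Indeed, \cite[Theorem 2]{DG} gives graphs that satisfy \ref{p:global}, and satisfy the inequality in \ref{p:local} for $|U|\le\epsilon d/3$, in which \textbf{whp} the last isolated vertex disappears before the process is connected.

Section~\ref{s:prelim} sets up the model and proves two routine estimates, and Section~\ref{s:main} proves Theorem~\ref{th:main}. Section~\ref{s:nolog}, which is not needed for Theorem~\ref{th:main}, proves Theorem~\ref{th:nolog}. Section~\ref{s:discussion} contains some closing remarks.

\section{Preliminaries}\label{s:prelim}

We write $e(A,B)$ for the number of edges of $G$ between disjoint sets $A$ and $B$, and $U^C$ for $V\setminus U$. A graph on more than $k$ vertices is $k$-connected if deleting any $k-1$ vertices leaves it connected. Logarithms are natural, and $n$ is assumed to be large. Note that $a<1$, since $d\to\infty$.

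Give the edges of $G$ independent exponential arrival times of mean one, and let $G_t$ be the spanning subgraph of the edges that have arrived by time $t$. The order of arrival is uniform, so it defines the random graph process, and every $G_t$ is one of the graphs $G(i)$. Each edge lies in $G_t$ independently with probability $1-e^{-t}\le t$. Given $G_t$, each of the remaining edges is still missing at a time $t'>t$ with probability $e^{-(t'-t)}$, independently of the others.

Every time $t$ that we consider will satisfy
\begin{equation}\label{eq:t}
(1-a/3)\log n\le dt\le\log n.
\end{equation}
In particular, $e^t\le n^{1/d}=n^{o(1)}$. In the next lemma, $o(r)$ stands for $r$ times a quantity that tends to zero uniformly in $r$ and $m$.

\begin{lemma}\label{l:tail}
If $r\ge1$ and $0\le m\le dr$ are integers, then
\[
\mathbb P\big(\mathrm{Bin}(m,1-e^{-t})\le r\big)\le n^{o(r)-(1-a/3)m/d}.
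\]
\end{lemma}
\begin{proof}
As $mt\le r\log n$, the probability is at most
\[
\sum_{i=0}^r\frac{(mt)^i}{i!}\,e^{-t(m-i)}\le e^{-tm}(e^t\log n)^r\sum_{i=0}^r\frac{r^i}{i!}\le e^{-tm}(e^{t+1}\log n)^r,
\]
and \eqref{eq:t} gives the claim.
\end{proof}

\begin{lemma}\label{l:isolated}
If $\mu=ne^{-dt}\to\infty$, then \textbf{whp} $G_t$ has $(1+o(1))\mu$ isolated vertices.
\end{lemma}
\begin{proof}
The number of isolated vertices has mean $\mu$. Two vertices that are not adjacent in $G$ are isolated independently, and two adjacent ones are both isolated with probability $e^{-(2d-1)t}$. The variance is therefore at most $\mu+nde^{-(2d-1)t}=\mu+\mu^2de^t/n$. This is $o(\mu^2)$, since $de^t/n\le n^{-a+o(1)}$, and Chebyshev's inequality applies.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:main}

From now on, $K$ denotes a set of $k-1$ vertices, and $I_K$ is the set of isolated vertices of $G_t-K$. The theorem is a consequence of the following statement.

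\begin{proposition}\label{prop}
Let $t=(\log n-\log\log n)/d$ and $t'=t+1/d$. Then \textbf{whp} $G_{t'}$ has an isolated vertex and, for every $K$, the set $I_K$ is independent in $G$ and $V\setminus(K\cup I_K)$ lies in a single component of $G_{t'}-K$.
\end{proposition}

To deduce Theorem~\ref{th:main}, suppose that this conclusion holds and let $H=G(\tau_k)$. Since $G_{t'}$ has an isolated vertex, $G_{t'}\subseteq H$. Thus, for every $K$, the set $V\setminus(K\cup I_K)$ lies in a single component of $H-K$. Each $v\in I_K$ has at least $k$ neighbours in $H$, so it has one outside $K$. This neighbour is not in $I_K$, which is independent, so $v$ lies in the same component. Hence $H$ is $k$-connected, and $\tau_{kc}=\tau_k$.

We prove the proposition in two steps. First we show that all components of $G_t-K$ other than isolated vertices are large. Then we delete $I_K$, and show that the edges arriving between $t$ and $t'$ connect what remains.

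\begin{lemma}\label{l:gap}
Let $t$ satisfy \eqref{eq:t}, and suppose that $e(U,U^C)\ge(1-\epsilon)d|U|$ whenever $|U|\le M$. Then \textbf{whp}, for every $K$, the set $I_K$ is independent in $G$ and no component of $G_t-K$ has order in $[2,M]$.
\end{lemma}
\begin{proof}
Let $s_0=\lceil 2(k+1)/(1-\epsilon)\rceil$ and $D=s_0+k$. An edge of $G$ meets $2d-2$ other edges. By Lemma~\ref{l:tail} with $r=2D$, the probability that both its ends have degree at most $D$ in $G_t$ is at most $n^{-2+2a/3+o(1)}$. As $G$ has fewer than $n^{2-a}$ edges, \textbf{whp} this happens for none of them. A vertex whose component in $G_t-K$ has order at most $s_0$ has degree at most $D$ in $G_t$, so no two such vertices are adjacent in $G$. This shows that $I_K$ is independent, and excludes the orders in $[2,s_0]$.

Now fix $K$, a vertex $v\notin K$ and an integer $s\in(s_0,M]$. Explore the component of $v$ in $G_t-K$ as follows. Start with $S=\{v\}$. While some edge of $G$ between $S$ and $V\setminus(S\cup K)$ is untested, test whether it lies in $G_t$, and if so add its other end to $S$. The tests are independent trials with success probability $1-e^{-t}$; when they stop, we extend the sequence by further such trials.

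If the exploration ends with $|S|=s$, then exactly $s-1$ tests succeeded, and all edges between $S$ and $V\setminus(S\cup K)$ were tested. There are at least $m=\lceil(1-\epsilon)ds-ks\rceil$ such edges, so fewer than $s$ of the first $m$ trials succeeded. By Lemma~\ref{l:tail} with $r=s$, this has probability at most
\[
n^{o(s)-\frac23(1-\epsilon-k/d)s}\le n^{-(1-\epsilon)s/2}.
\]
Summing over the at most $n^k$ pairs $(K,v)$ and over $s>s_0$ gives $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Both $t$ and $t'$ satisfy \eqref{eq:t}. By Lemma~\ref{l:isolated}, \textbf{whp} $G_{t'}$ has an isolated vertex, and $G_t$ has at most $2\log n$ of them. Also, \textbf{whp} $G_t$ has maximum degree below $6\log n$, since for $r=\lceil6\log n\rceil$ we have $n\binom drt^r\le n(edt/r)^r\le n2^{-r}=o(1)$. Condition on a graph $G_t$ that has these two properties and satisfies the conclusion of Lemma~\ref{l:gap} with $M=Cd\log n$.

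Fix $K$ and let $R=K\cup I_K$. Every vertex of $I_K$ is either isolated in $G_t$ or adjacent in $G_t$ to a vertex of $K$. Therefore
\[
|R|\le(k-1)+2\log n+6(k-1)\log n\le7k\log n.
\]
Every component of $G_t-R$ has more than $Cd\log n$ vertices.

Suppose that $G_{t'}-R$ is disconnected. Its smallest component $A$ has at most $n/2$ vertices, and is a union of some number $j\ge1$ of components of $G_t-R$. For any fixed set $A$ of this form, \ref{p:global} and $cC\ge9k$ give
\[
e\big(A,V\setminus(A\cup R)\big)\ge c|A|-d|R|\ge(9kj-7k)\,d\log n\ge2kj\,d\log n.
\]
None of these edges is in $G_t$, and each is still missing at time $t'$ with probability $e^{-1/d}$, independently. So all of them are missing with probability at most $n^{-2kj}$. There are at most $n^{k-1}$ choices for $K$ and then at most $n^j$ for $A$. Hence the probability that $G_{t'}-R$ is disconnected for some $K$ is at most
\begin{equation}\label{eq:union}
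\sum_{j\ge1}n^{k-1+j}\,n^{-2kj}\le\sum_{j\ge1}n^{-kj}=o(1).
\end{equation}
This proves the proposition, and with it Theorem~\ref{th:main}.
\end{proof}

\section{Proof of Theorem \ref{th:nolog}}\label{s:nolog}

To merge components of order only $Cd$ we sprinkle for longer, and then the isolated vertices are too numerous to delete. We assign them to the sides of the cut instead, as in \cite{DG}, but we treat each one separately, so that no matchings are needed.

\begin{proof}[Proof of Theorem \ref{th:nolog}]
Let
\[
t=(1-a/3)\frac{\log n}{d},\qquad t'=(1-a/6)\frac{\log n}{d},\qquad\theta=e^{-(t'-t)}=n^{-a/(6d)}.
\]
It suffices to prove the conclusion of Proposition~\ref{prop} for these times. By Lemma~\ref{l:isolated}, \textbf{whp} $G_{t'}$ has an isolated vertex. Condition on a graph $G_t$ satisfying the conclusion of Lemma~\ref{l:gap} with $M=Cd$.

Fix $K$ and let $W=V\setminus(K\cup I_K)$. If $W$ does not lie in a single component of $G_{t'}-K$, then there is a partition $W=A\sqcup B$ with no path from $A$ to $B$ in $G_{t'}-K$, where $A$ is a union of $j\ge1$ components of $G_t-K$ and $B$ is a union of at least $j$. We show that a fixed partition of this form has no such path with probability at most $n^{-2kj}$. The union bound \eqref{eq:union} then finishes the proof.

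For $v\in I_K$, let $x_v\le y_v$ be the numbers of neighbours in $G$ that $v$ has in the two parts. As $I_K$ is independent, $x_v+y_v>d-k$, and so $y_v\ge d/3$. Add each $v$ to a part in which it has $y_v$ neighbours. This gives a partition of $V\setminus K$ into two sets of order at least $jCd$, crossed by exactly
\[
m=e(A,B)+\sum_{v\in I_K}x_v
\]
edges of $G$. Applying \ref{p:global} to the smaller set, we get $m\ge cCjd-kd\ge24kjd/a$.

No edge between $A$ and $B$, or between $I_K$ and $W$, is in $G_t$. Fix $v\in I_K$, and put $\alpha=\theta^{x_v}$ and $\beta=\theta^{y_v}$. We have $\beta\le\alpha$ and $\beta\le n^{-a/18}\le1/4$, so $2\beta\le\sqrt\beta\le\sqrt\alpha$. The probability that $v$ fails to have neighbours in both $A$ and $B$ in $G_{t'}$ is thus
\[
\alpha+(1-\alpha)\beta\le\alpha+(1-\sqrt\alpha)\,2\beta\le\sqrt\alpha=\theta^{x_v/2}.
\]
If there is no path from $A$ to $B$ in $G_{t'}-K$, then every $v\in I_K$ fails in this way, and no edge between $A$ and $B$ arrives by time $t'$. These events depend on disjoint sets of edges, so they all occur with probability at most
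\[
\theta^{e(A,B)}\prod_{v\in I_K}\theta^{x_v/2}\le\theta^{m/2}\le n^{-2kj}.\qedhere
\]
\end{proof}

\section{Discussion}\label{s:discussion}

Each expansion assumption is used once in the proof of Theorem~\ref{th:main}: \ref{p:local} in the exploration, and \ref{p:global} in the sprinkling. Since Lemma~\ref{l:gap} holds for every $M$, the numbers $c$ and $C$ matter only through the inequality $cC\ge9k$. They may therefore depend on $n$, as they may in \cite{DG}.

The constant in Theorem~\ref{th:nolog} depends on $a$, because the sprinkling has to start late enough for vertices of low degree to be non-adjacent in $G$. We have not tried to optimise it.

\begin{question}
Given $c$ and $k$, what is the least $C$ for which Theorem~\ref{th:nolog} holds? Can it be chosen independently of $a$?
\end{question}

\end{document}
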